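\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\cD{{\mathcal D}}
\newcommand\cI{{\m\mathcal I}}
\renewcommand\cI{{\mathcal I}}
\newcommand\cC{{\mathcal C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\bb{{\mathbf b}}
\newcommand\nn{{\mathbf n}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}

\title{Almost all sparse graphs of minimum degree two\\ are determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that almost every connected graph of minimum degree at least two with $n$ vertices and $n+r$ edges, where $3\le r\le n^{1/5-\delta}$, is determined by its adjacency spectrum among all graphs. The same holds for the $2$-core of the giant component of $G(N,(1+\eps)/N)$ when $N^{-1/3}\ll\eps\le N^{-4/13-\delta}$. Both results follow from a theorem on random subdivisions of an arbitrary connected cubic multigraph.
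In a slightly smaller range, the Hermitian spectrum determines every mixed graph based on such a graph, among connected mixed graphs of minimum degree at least two, up to four-way switching and taking the converse of blocks.
\end{abstract}

\section{Introduction}

A graph is \emph{determined by its spectrum} (DS) if no non-isomorphic graph has the same adjacency eigenvalues. The question extends to \emph{mixed graphs}, in which some edges are oriented, through the Hermitian adjacency matrix of Liu and Li \cite{LiuLi} and of Guo and Mohar \cite{GuoMo}. Here two operations always preserve the spectrum: four-way switching and taking the converse. Mohar \cite{Mo} called a mixed graph \emph{determined by its Hermitian spectrum} (DHS) if these operations account for all its cospectral mates, and he found families of rank 2 with this property.

The central problem of the subject is whether spectral determination is typical. Schwenk \cite{Schw} proved that almost no tree is DS. Haemers' conjecture \cite{vDHa,Ha} asserts that almost every graph is DS, and it remains open. Koval and Kwan \cite{KoKw} constructed exponentially many DS graphs. Xiang \cite{Xi} proved that almost every graph is determined by its spectrum together with the spectrum of its complement.

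For sparse random graphs, Van de Berg and Van Werde \cite{VBVW} showed that pendant trees give the giant component cospectral mates. They proposed that pendant trees are the only obstruction, and conjectured that the $2$-core of the giant is typically DS when the average degree is bounded away from $1$. As evidence they ruled out mates obtained by switchings of bounded size. We are not aware of any regime in which the $2$-core of the giant has been proved to be DS.

This paper has two main results.
First, let $K$ be any connected cubic multigraph with $k\ge9$ edges, and let $m$ be large with $k\le m^{1/5-\delta}$. Then almost every subdivision of $K$ with $m$ edges is DS (Theorem \ref{thm:DS}). No restriction is placed on the competing graph. It follows that the analogue of Haemers' conjecture holds for connected graphs of minimum degree at least two with $n$ vertices and $n+r$ edges, for $3\le r\le n^{1/5-\delta}$. It also follows that the $2$-core of the giant is DS throughout a polynomial window above the phase transition. See Corollaries \ref{cor:uniform} and \ref{cor:giant}.

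Second, suppose that $k=o(m^{1/6})$. For almost every subdivision $G$, and for all mixed graphs based on $G$ at once, we determine the cospectral mates that are connected and have minimum degree at least two. They are exactly those obtained by taking the converse of some blocks and switching (Theorem \ref{thm:mixed}). If $K$ has no bridge, this is the switching equivalence of \cite{Mo}.

The closest earlier work concerns metric graphs. Gutkin and Smilansky \cite{GuSm}, and Kurasov and Nowaczyk \cite{KuNo}, used a trace formula to recover a simple metric graph with rationally independent edge lengths from its spectrum. Our lengths are integers of size polynomial in $k$, so they satisfy many linear relations, and the competing graph is arbitrary. We use the eigenvalues just below $2$ instead of a trace formula. These are close to the eigenvalues of the separate subdividing paths, which reveals the lengths. When two paths have nearly the same eigenvalue, the sign of the characteristic polynomial at a suitable nearby point tells whether the paths meet.

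Our results do not cover fixed average degree greater than $1$, so the conjecture of \cite{VBVW} remains open. The result on mixed graphs falls short of the full DHS property in a way described at the end of the paper.

\section{Definitions and notation}

Mixed graphs have no loops or multiple edges. The matrix $H=H(D)$ of a mixed graph $D$ has $H_{uw}=1$ for an undirected edge $uw$, has $H_{uw}=i$ and $H_{wu}=-i$ for an arc from $u$ to $w$, and is zero elsewhere. Its characteristic polynomial is $\phi(D,x)$. We write $G(D)$ for the underlying graph, and $\cD(G)$ for the set of mixed graphs whose underlying graph is $G$. Degrees, cycles and blocks refer to $G(D)$.

The \emph{gain} $\chi(W)\in\cI=\{\pm1,\pm i\}$ of a walk $W$ is the product of the entries of $H$ along it. A \emph{four-way switching} passes from $D$ to a mixed graph with matrix $S^{-1}HS$, where $S$ is diagonal with entries in $\cI$; see \cite[Section 3]{Mo}. Taking the \emph{converse} of a block means reversing all its arcs. Expanding the determinant gives the formula of \cite{LiuLi,GuoMo},
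\begin{equation}\label{eq:sachs}
\phi(D,x)=\sum_U(-1)^{c(U)}\,x^{\,|V(D)|-|V(U)|}\prod_{C\subseteq U}2\re\chi(C).
\end{equation}
Here $U$ runs over the subgraphs whose components are edges and cycles, $c(U)$ is the number of components, and the product is over the cycles of $U$. In particular, a mixed forest is cospectral with its underlying graph.

A graph or mixed graph is a \emph{core} if its minimum degree is at least two and none of its components is a cycle. Its vertices of degree at least three are its \emph{branch vertices}. Its \emph{kernel} is the multigraph, possibly with loops, obtained by suppressing the vertices of degree two.

Let $K$ be a cubic multigraph with $v$ vertices and $k=3v/2$ edges; note that $v$ is even. A \emph{subdivision} of $K$ replaces each edge $e$ by a path of length $\ell_e\ge1$. In a \emph{random subdivision with $m$ edges}, the vector $(\ell_e)$ is uniformly distributed over the $\binom{m-1}{k-1}$ positive integer vectors with sum $m$. Asymptotic statements refer to $m\to\infty$ and are uniform in $K$. Constants in $O(\cdot)$ are absolute.

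\section{Reduction to the kernel}

Let $D$ be a mixed graph based on a subdivision of a cubic multigraph $K$. Direct each edge $e$ of $K$ arbitrarily, say from $u$ to $w$, and let $\chi_e$ be the gain of its path. With $\one_u$ denoting the unit vector of the vertex $u$ of $K$, put
$$
P_e=\one_u\one_u^*+\one_w\one_w^*,\qquad T_e=\chi_e\one_u\one_w^*+\overline{\chi_e}\,\one_w\one_u^* .
$$
These definitions include loops, and $\sum_eP_e=3I$.

Define polynomials $p_\ell$ by $p_\ell(2\cos\theta)=\sin\ell\theta/\sin\theta$. The interior of the path of $e$ has characteristic polynomial $p_{\ell_e}$. Taking the Schur complement of these interiors in $xI-H$ gives
\begin{equation}\label{eq:schur}
\phi(D,x)=\det F(x)\prod_ep_{\ell_e}(x),\qquad
F(x)=xI-\sum_e\frac{p_{\ell_e-1}(x)P_e+T_e}{p_{\ell_e}(x)} .
\end{equation}
For $0<z<1$ and for $0<\theta<1$, respectively, this becomes
\begin{align}
zF(z+z^{-1})&=(1-2z^2)I+(1-z^2)R(z),& R(z)&=\sum_e\frac{z^{2\ell_e}P_e-z^{\ell_e}T_e}{1-z^{2\ell_e}},\label{eq:hyp}\\
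F(2\cos\theta)&=-\cos\theta\,\bigl(I-A\tan\theta\bigr),& A&=\sum_e\frac{\cos(\ell_e\theta)P_e-T_e}{\sin\ell_e\theta}.\label{eq:trig}
\end{align}
Paths have all their eigenvalues below $2$. Hence, for $x>2$, the number of eigenvalues of $D$ greater than $x$ equals the number of negative eigenvalues of $F(x)$.

Objects attached to a second mixed graph $D'$ will be marked by primes.

\begin{lemma}\label{lem:mates}
There is an absolute constant $\ell_0$ with the following property. Suppose that $\ell_e\ge\ell_0$ for all $e$, and that $D'$ is cospectral with $D$.
\begin{itemize}
\setlength\itemsep{0pt}
\item[\rm(a)] If $D'$ has no $4$-cycle of gain $-1$, then its minimum degree is at least two.
\item[\rm(b)] If $D'$ is undirected, then it is a core.
\item[\rm(c)] If $D'$ is a core, then its kernel $K'$ is cubic with $v$ vertices, and all its lengths are at least $7$.
\end{itemize}
\end{lemma}

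\begin{proof}
The spectrum determines the numbers of vertices and edges. It also determines $\tr H^4=\sum_ud_u(2d_u-1)+8\sum_C\re\chi(C)$, where $d_u$ is the degree and $C$ runs over the $4$-cycles. Hence it determines
$$
\sum_u(d_u-2)(d_u-3)+4\sum_C\re\chi(C).
$$
This is zero for $D$. Under the hypothesis of (a), all its terms for $D'$ are nonnegative. So all degrees in $D'$ are $2$ or $3$, which proves (a).

Let $z_0=1/\sqrt2$ and let $\eta>0$ be a small constant. Bounding row sums gives $\|R(z)\|\le3z^{\ell_0}/(1-z^{\ell_0})$. So for large $\ell_0$, the matrix $F(z+z^{-1})$ is positive definite at $z=z_0-\eta$ and negative definite at $z=z_0+\eta$. In particular, $D$ has at least $v$ eigenvalues greater than $2$. Deleting the branch vertices leaves paths, so by interlacing all other eigenvalues are less than $2$. Thus $2$ is not an eigenvalue, and no component of $D'$ is an undirected cycle. Together with (a), this proves (b).

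Let $D'$ be a core. By the same interlacing argument, it has at least $v$ branch vertices. Since $\sum_u(d_u-2)=v$, it has exactly $v$, all of degree $3$. By cospectrality, $F'(z+z^{-1})$ is also positive definite at $z_0-\eta$ and negative definite at $z_0+\eta$. By \eqref{eq:hyp}, the eigenvalues of $R'(z_0-\eta)$ are at least $-O(\eta)$, and those of $R'(z_0+\eta)$ are at most $O(\eta)$. The derivative of the matrix $R'(z)$ near $z_0$ has norm $O(1)$, whatever the lengths are. Therefore $\vartheta:=\|R'(z_0)\|=O(\eta)$.

For an edge $e$ of $K'$, put $\omega_e=z_0^{\ell'_e}$. Suppose first that $e$ is not a loop, and let $u$ be an end of $e$. If there is no loop at $u$, the diagonal entry of $R'(z_0)$ at $u$ is at least $\omega_e^2$. If there is one, then $e$ is the only edge joining its ends, and the corresponding off-diagonal entry has modulus at least $\omega_e$. In both cases $\omega_e^2\le\vartheta$.

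Now let $e$ be a loop, and let $f$ be the other edge at its vertex. The diagonal entry there is
$$
\frac{2\omega_e(\omega_e-\re\chi'_e)}{1-\omega_e^2}+\frac{\omega_f^2}{1-\omega_f^2}.
$$
The second term is at most $2\vartheta$. Since $\re\chi'_e\in\{0,\pm1\}$, we have $|\omega_e-\re\chi'_e|\ge\omega_e/4$. Hence $\omega_e^2\le6\vartheta$. For small enough $\eta$, all lengths are therefore at least $7$.
\end{proof}

For real $y>1$, let $\nu(y)+v$ be the number of eigenvalues of $D$ greater than $2\cos(\pi/y)$. Write $[t]$ for the number of positive integers strictly less than $t$.

\begin{lemma}\label{lem:bracket}
If all lengths are at least $7$, then
$$
\sum_e\,[(\ell_e-6)/y]\ \le\ \nu(y)\ \le\ \sum_e\,[\ell_e/y].
$$
\end{lemma}

\begin{proof}
A path with $\ell-1$ vertices has $[\ell/y]$ eigenvalues greater than $2\cos(\pi/y)$. Deleting the $v$ branch vertices and using interlacing gives the upper bound. For the lower bound, delete instead the two vertices of each subdividing path that are three steps from its ends. What remains consists of paths with $\ell_e-7$ vertices and of $v$ trees, each with three legs of length two. Each of these trees has eigenvalue $2$.
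\end{proof}

For an edge $e$ from $u$ to $w$ and an integer $j$, define
$$
\bb_e(j)=\one_u-(-1)^j\,\overline{\chi_e}\,\one_w,\qquad\text{so that}\qquad \bb_e(j)\bb_e(j)^*=P_e-(-1)^jT_e .
$$
This vector depends only on the parity of $j$. Its entries are Gaussian integers, and
\begin{equation}\label{eq:norms}
\|\bb_e(1)\|^2+\|\bb_e(2)\|^2=4 .
\end{equation}
The next lemma gives the sign of $\phi$ when one or two paths have an eigenvalue close to $2\cos\theta$.

\begin{lemma}\label{lem:sign}
Let $S$ be a set of one or two edges of $K$, let $0<\rho\le1$, and let $\theta>0$ be such that $\theta/\rho$ is smaller than a suitable absolute constant. Suppose that $|\sin\ell_g\theta|\ge\rho$ for $g\notin S$. For $e\in S$, suppose that $\ell_e\theta=\pi j_e+X_e\theta$, where $j_e\in\ZZ$ and $|X_e|\theta\le1$. Let $X$ be the diagonal matrix of the $X_e$, and let $B$ be the Gram matrix of the vectors $\bb_e(j_e)$, $e\in S$. Then
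$$
\phi(D,2\cos\theta)\,\prod_{e\in S}(-1)^{j_e}\prod_{g\notin S}\sin\ell_g\theta
$$
is a positive multiple of $\det(X-\widetilde B)$, where $\widetilde B$ is Hermitian and $\|\widetilde B-B\|=O(\theta/\rho)$.
\end{lemma}

\begin{proof}
Put $x_e=X_e\theta$ and $\tau=\tan\theta$, and assume first that all $x_e\ne0$. The functions $\cot x-1/x$ and $1/\sin x-1/x$ are bounded for $|x|\le1$. So the matrix $A$ in \eqref{eq:trig} can be written as
$$
A=A_0+\sum_{e\in S}\bb_e(j_e)\bb_e(j_e)^*/x_e,
$$
where $A_0$ is Hermitian with absolute row sums $O(1/\rho)$. In particular, $I-\tau A_0$ is positive definite.

Let $M$ be the matrix with columns $\bb_e(j_e)$, and put $\widetilde B=(\tau/\theta)M^*(I-\tau A_0)^{-1}M$. Then $\|\widetilde B-B\|=O(\theta/\rho)$, and
$$
\det(I-\tau A)=\det(I-\tau A_0)\,\det(X-\widetilde B)\prod_{e\in S}X_e^{-1}.
$$
Substitute this in \eqref{eq:schur}. The claim follows because $v$ is even and $(-1)^{j_e}\sin(\ell_e\theta)/X_e=\theta\sin x_e/x_e>0$. The resulting identity extends to $x_e=0$ by continuity.
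\end{proof}

\section{Generic subdivisions}

In this section and the next, $\delta>0$ is fixed, $K$ is a connected cubic multigraph with $9\le k\le m^{1/5-\delta}$, and $m$ is sufficiently large. Put
$$
L=\frac mk,\quad s=(\log m)^2,\quad \ell_-=\frac L{ks},\quad \ell_+=Ls,\quad \kappa=\frac{\ell_+}{\ell_-}=ks^2,\quad Q=\lceil\sqrt L\,\rceil .
$$

Let $e,f$ be edges with $\ell_f<\ell_e$, and put $\alpha=\ell_f/\ell_e$. Let $p/q\le\alpha<p'/q'$ be consecutive terms of the Farey sequence of order $Q$. Thus $p'q-pq'=1$ and $q+q'>Q$. Put $\mu=\min(q,q')$. The \emph{test pairs} of $(e,f)$ are
$$
(j_e,j_f)\ =\ (q,p),\quad(q',p'),\quad(q+q',p+p'),\quad(2q,2p).
$$
They represent all four classes modulo $2$, and each of them satisfies
\begin{equation}\label{eq:farey}
1\le j_e\le2Q,\qquad j_f\ge0,\qquad |j_e\alpha-j_f|\le2/\mu .
\end{equation}
Finally, put
$$
\gamma_{ef}=\frac1\mu+\frac{\ell_+Q}{\ell_e\ell_f}.
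$$

A subdivision of $K$ with $m$ edges is \emph{generic} if it satisfies the following conditions.
\begin{itemize}
\setlength\itemsep{0pt}
\item[(G1)] $\ell_-\le\ell_e\le\ell_+$ for every edge $e$.
\item[(G2)] $|2\ell_f-j\ell_e|\ge s\kappa$ for all edges $e\ne f$ and all integers $j\ge0$.
\item[(G3)] If $e$ and $f$ have a common end, $\ell_f<\ell_e$, and $(j_e,j_f)$ is a test pair, then $|\sin(\pi j_e\ell_g/\ell_e)|\ge s\gamma_{ef}$ for every edge $g\ne e,f$.
\end{itemize}
By (G1), a generic subdivision is a simple graph. By (G2), its lengths are distinct.

\begin{lemma}\label{lem:generic}
A random subdivision is generic with probability $1-o(1)$.
\end{lemma}

\begin{proof}
For $r\le3$, the probability that $r$ given lengths take given values is at most $\binom{m-1-r}{k-1-r}/\binom{m-1}{k-1}\le L^{-r}$. Also, $\Pr(\ell_e>t)\le e^{-t(k-1)/m}$ for positive integers $t$. So (G1) fails with probability at most $1/s+ke^{-s/2}=o(1)$. From now on we count only outcomes satisfying (G1).

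Condition (G2) can fail only for $j\le3\kappa$. For fixed $e,f,j$, it fails for at most $2s\kappa\ell_+$ values of $(\ell_e,\ell_f)$. The total probability is $O(k^2\kappa\cdot s\kappa\ell_+/L^2)=O(s^6k^5/m)=o(1)$.

For (G3), fix $e,f,g$, the lengths $\ell_f<\ell_e$, and a test pair. Put $\gamma=\gamma_{ef}$ and $\theta_0=\pi j_e/\ell_e$, so that $\pi/\ell_+\le\theta_0\le2\pi\gamma$. If $s\gamma\le1$, the values $\ell_g\le\ell_+$ with $|\sin\ell_g\theta_0|<s\gamma$ lie in $O(\ell_+\theta_0)$ intervals, each containing $O(s\gamma/\theta_0)$ integers. So there are $O(s\gamma\ell_+)$ of them. This bound is trivial if $s\gamma>1$.

Next we sum $\gamma$ over $\ell_f<\ell_e\le\ell_+$. Since $\max(q,q')>Q/2$, the number $\alpha$ is within $2/(\mu Q)$ of a fraction in $[0,1]$ with denominator $\mu$. For given $\ell_e$ and $\mu$, this leaves at most $8\ell_+/Q+2\mu$ values of $\ell_f$. Hence
$$
\sum_{\ell_f<\ell_e\le\ell_+}\gamma\ \le\ \ell_+\sum_{\mu\le Q}\Bigl(\frac{8\ell_+}{\mu Q}+2\Bigr)+\ell_+Q(1+\log\ell_+)^2\ =\ O(s^3L^{3/2}).
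$$
There are $O(k^2)$ triples $e,f,g$ in which $e$ and $f$ have a common end. So (G3) fails with probability
$$
O\bigl(k^2\cdot L^{-3}\cdot s\ell_+\cdot s^3L^{3/2}\bigr)=O\bigl(s^5\sqrt{k^5/m}\,\bigr)=o(1).\qedhere
$$
\end{proof}

\section{Mixed graphs cospectral to a generic subdivision}

In the next three lemmas, $G$ is a generic subdivision of $K$, $D\in\cD(G)$, and $D'$ is a core cospectral with $D$. By Lemma \ref{lem:mates}, the kernel $K'$ is cubic with $k$ edges, and its lengths are at least $7$. No genericity is assumed for $D'$. We first recover the lengths.

\begin{lemma}\label{lem:lengths}
The edges of $K'$ can be identified with those of $K$ so that $\ell'_e=\ell_e$ and $\|\bb'_e(j)\|=\|\bb_e(j)\|$ for all $e$ and $j$.
\end{lemma}

\begin{proof}
Let $e\ne g$, and let $y=(\ell_e-X)/j$ with $j\in\{1,2\}$ and $|X|\le11$. Then
\begin{equation}\label{eq:far}
|\ell_g-hy|\ge s+12\qquad\text{for every }h\in\ZZ .
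\end{equation}
Indeed, for $0<h\le6\kappa$ the left side is at least $s\kappa/2-66\kappa$ by (G2). For all other $h$ it is at least $\ell_-$ by (G1).

Number the edges so that $\ell_1>\dots>\ell_k$ and $\ell'_1\ge\dots\ge\ell'_k$. We show by induction on $e$ that $|\ell'_e-\ell_e|\le6$. Since $\nu=\nu'$, Lemma \ref{lem:bracket} gives
$$
\sum_g\,[(\ell'_g-6)/y]\le\sum_g\,[\ell_g/y]\qquad\text{and}\qquad\sum_g\,[(\ell_g-6)/y]\le\sum_g\,[\ell'_g/y].
$$
Let $y$ be $\ell_e$ or $\ell_e-\frac{13}2$. By \eqref{eq:far} and the induction hypothesis, each $g<e$ contributes the same amount to all four sums, so these terms cancel. The first inequality with $y=\ell_e$ then gives $\ell'_e-6\le\ell_e$. The second with $y=\ell_e-\frac{13}2$ gives $\ell'_g>y$ for some $g\ge e$, and hence $\ell'_e\ge\ell_e-6$.

Now fix $e$ and $j\in\{1,2\}$, and put $\Delta=\ell'_e-\ell_e$. Let $X\in\frac12+\ZZ$ with $|X|\le11$, and put $\theta=\pi j/(\ell_e-X)$. Then
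$$
\ell_e\theta=\pi j+X\theta\qquad\text{and}\qquad\ell'_e\theta=\pi j+(X+\Delta)\theta .
$$
For $g\ne e$, \eqref{eq:far} shows that $\sin\ell_g\theta$ and $\sin\ell'_g\theta$ have the same sign, and that both have modulus at least $s\theta/2$. Apply Lemma \ref{lem:sign} to $D$ and $D'$ with $S=\{e\}$ and $\rho=s\theta/2$. The errors are $O(1/s)$, so the half-integers
$$
X-\|\bb_e(j)\|^2\qquad\text{and}\qquad X+\Delta-\|\bb'_e(j)\|^2
$$
have the same sign.

The integers $\|\bb_e(j)\|^2$ and $\|\bb'_e(j)\|^2-\Delta$ lie in $[-6,10]$. If they were different, we could have chosen $X$ between them. So they are equal. Adding these equalities for $j=1,2$ and using \eqref{eq:norms} gives $\Delta=0$, and the lemma follows.
\end{proof}

For an edge $e$ with ends $u,w$, let $\nn_e=\one_u+\one_w$ be its incidence vector. Then $\langle\nn_e,\nn_f\rangle=\tr(P_eP_f)$.

\begin{lemma}\label{lem:pairs}
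If distinct edges $e,f$ have a common end in $K$, then $\langle\nn'_e,\nn'_f\rangle=\langle\nn_e,\nn_f\rangle$.
\end{lemma}

\begin{proof}
Assume that $\ell_f<\ell_e$. Write $\gamma=\gamma_{ef}$, and note that $\gamma\le1/s$ by (G3). For a test pair $(j_e,j_f)$, put
$$
\beta_e=\|\bb_e(j_e)\|^2,\qquad\beta_f=\|\bb_f(j_f)\|^2,\qquad a=|\langle\bb_e(j_e),\bb_f(j_f)\rangle|^2 .
$$
By Lemma \ref{lem:lengths}, $\beta_e$ and $\beta_f$ are the same for $D'$. The average of $\bb_e(j)\bb_e(j)^*$ over the two parities is $P_e$. So the average of $a$ over the four test pairs is $\langle\nn_e,\nn_f\rangle$, and likewise for $D'$. It therefore suffices to prove that $a=a'$ for each test pair.

Suppose that $a\ne a'$. These are integers in $[0,16]$, so we can choose a half-integer $t>0$ between them. For $\theta=\pi j_e/(\ell_e-\xi)$, the quantities in Lemma \ref{lem:sign} are
$$
X_e=\xi,\qquad X_f=\ell_f-\sigma(\ell_e-\xi),\qquad\text{where }\sigma=j_f/j_e\ge0 .
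$$
Write $\xi=\beta_e+\zeta$ and $c=\ell_f-\sigma(\ell_e-\beta_e)-\beta_f$, and take $\zeta$ with $c\zeta\ge0$. Then
$$
(X_e-\beta_e)(X_f-\beta_f)=|c||\zeta|+\sigma\zeta^2 .
$$
Either $\sigma\ge\alpha/2$, or $c\ge\ell_f/2-4\ge1$. In both cases the right side exceeds $16$ when $|\zeta|=32/\alpha$. So we can choose $\xi=O(\ell_e/\ell_f)$ such that
\begin{equation}\label{eq:product}
(X_e-\beta_e)(X_f-\beta_f)=t .
\end{equation}

Let $\theta_0=\pi j_e/\ell_e$. Then $|\theta-\theta_0|=O(\theta_0/\ell_f)=O(Q/(\ell_e\ell_f))$, so $\ell_g\theta=\ell_g\theta_0+O(\gamma)$ for every edge $g$. Together with \eqref{eq:farey}, this shows that $\theta$, $|X_e|\theta$ and $|X_f|\theta$ are all $O(\gamma)$. Together with (G3), it shows that $|\sin\ell_g\theta|\ge\rho:=s\gamma/2$ for $g\ne e,f$.

Thus Lemma \ref{lem:sign} applies to both $D$ and $D'$ with $S=\{e,f\}$. By \eqref{eq:product}, the determinant for $D$ is
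$$
t-a+O\bigl((1+|X_e|+|X_f|)\,\theta/\rho\bigr)=t-a+O(1/s).
$$
The determinant for $D'$ is $t-a'+O(1/s)$, which has the opposite sign. The lengths of $D$ and $D'$ agree, so $\phi(D,2\cos\theta)\ne\phi(D',2\cos\theta)$, a contradiction.
\end{proof}

The last step is a version of Whitney's theorem on line graphs \cite{Wh}.

\begin{lemma}\label{lem:whitney}
The identification of edges in Lemma \ref{lem:lengths} is induced by an isomorphism from $K$ to $K'$. Hence $G(D')\cong G$.
\end{lemma}

\begin{proof}
We first show that the Gram matrices of $(\nn_e)$ and $(\nn'_e)$ coincide. Both are nonnegative with row sums $6$. Their diagonal entries are $4$ for loops and $2$ for other edges. If $e$ is not a loop of $K$, the off-diagonal entries in its row that are covered by Lemma \ref{lem:pairs} add up to $4$. So the whole row is the same for $K'$.

Let $e$ be a loop of $K$, and let $f$ be the other edge at its vertex. Since $K$ is connected and $v\ge6$, some non-loop edge $g$ meets $f$ but not $e$. The row of $f$ shows that in $K'$ the edge $e$ is a loop or is parallel to $f$. In the latter case $g$ would meet $e$ in $K'$, contrary to the row of $g$. So $e$ is a loop of $K'$, and its row agrees as well.

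Next we show that the edges at any vertex $u$ of $K$ are the edges at some vertex of $K'$. If they include a loop or a parallel pair, this is immediate from the Gram matrix. Otherwise they are three edges $e,f,g$ leading to distinct neighbours $u_1,u_2,u_3$, and in $K'$ they form a star or a triangle. If they form a triangle, then $\langle\nn'_e+\nn'_f+\nn'_g,\nn'_h\rangle$ is even for every edge $h$. In $K$, this says that each $h\ne e,f,g$ has an even number of ends in $\{u_1,u_2,u_3\}$. Then no edge leaves $\{u,u_1,u_2,u_3\}$, which is impossible.

Distinct vertices of $K$ have distinct sets of incident edges, so we have an injection $V(K)\to V(K')$ that preserves incidence. Both sets have $v$ elements, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:DS}
Let $\delta>0$, and let $K$ be a connected cubic multigraph with $k$ edges, where $9\le k\le m^{1/5-\delta}$. With probability $1-o(1)$, a random subdivision $G$ of $K$ with $m$ edges has the following properties:
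\begin{itemize}
\setlength\itemsep{0pt}
\item[\rm(a)] $G$ is determined by its adjacency spectrum.
\item[\rm(b)] If a mixed core $D'$ is cospectral with some $D\in\cD(G)$, then $G(D')\cong G$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (b) follows from Lemmas \ref{lem:generic} and \ref{lem:whitney}. By Lemma \ref{lem:mates}(b), every undirected graph cospectral with $G$ is a core, so (b) implies (a).
\end{proof}

\section{Cospectral mixed graphs with the same underlying graph}

Let $D,D'\in\cD(G)$, with gains $\chi$ and $\chi'$. A cycle $C$ \emph{distinguishes} them if $\re\chi(C)\ne\re\chi'(C)$. We show that a shortest distinguishing cycle is unique. The argument adapts the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV}. Since there are exponentially many choices of gains, we combine it with a bound on chains of subgroups.

\begin{lemma}\label{lem:isolation}
With probability at least $1-27k^6/m$, the lengths of a random subdivision $G$ of $K$ have the following property. Whenever $D,D'\in\cD(G)$ are distinguished by some cycle, the shortest such cycle is unique.
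\end{lemma}

\begin{proof}
For a cycle $C$ of $K$, let $x_C\in\{0,\pm1\}^k$ be its signed incidence vector. Regard $M_C=x_Cx_C^{T}$ as an element of the group $\Gamma$ of $k\times k$ matrices over $\ZZ/8\ZZ$. There are integer vectors $a,a'$ with $\chi(C)=i^{a\cdot x_C}$ and $\chi'(C)=i^{a'\cdot x_C}$ for all $C$. For integers $t,t'$, we have $\re i^t=\re i^{t'}$ if and only if $t^2\equiv t'^2\pmod 8$. So $C$ distinguishes $D$ and $D'$ if and only if $\Phi(M_C)\ne0$, where
$$
\Phi(M)=a^TMa-a'^TMa'
$$
is a homomorphism from $\Gamma$ to $\ZZ/8\ZZ$.

Consider any family of cycles with fixed real weights. As $\Phi$ ranges over all homomorphisms, the least weight of a member with $\Phi(M_C)\ne0$ takes at most $3k^2$ values. Indeed, if $t$ is such a value, the matrices $M_C$ of weight at most $t$ generate a strictly larger subgroup than those of weight less than $t$, and $|\Gamma|=2^{3k^2}$.

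Fix an edge $g$. For $e\ne g$, let $\sigma_e(C)=|C\cap\{e\}|-|C\cap\{g\}|\in\{0,\pm1\}$. Any two distinct cycles have different values of $\sigma_e$ for some $e$, since otherwise the difference of their indicator functions would be constant.

Now fix $e$ and all lengths other than $\ell_e$ and $\ell_g$. This also fixes $\ell_e+\ell_g$. The length of $C$ is then $\sigma_e(C)\ell_e+c(C)$, where $c(C)$ does not depend on $\ell_e$. Suppose that, for some $\Phi$, two shortest cycles with $\Phi(M_C)\ne0$ have different values of $\sigma_e$. Each of them minimizes $c$ among such cycles with its own value of $\sigma_e$. Equating their lengths leaves at most $3(3k^2)^2$ possibilities for $\ell_e$. This event has probability at most
$$
27k^4\binom{m-2}{k-2}\Big/\binom{m-1}{k-1}\le27k^5/m .
$$
Summing over $e$ completes the proof.
\end{proof}

The next lemma is similar to results on matrices with equal principal minors \cite{Lo}. We include a proof.

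\begin{lemma}\label{lem:blocks}
No cycle distinguishes $D,D'\in\cD(G)$ if and only if $D'$ is obtained from $D$ by taking the converse of some blocks and then making a four-way switching.
\end{lemma}

\begin{proof}
Both operations preserve the real parts of the gains of cycles. Conversely, suppose that no cycle distinguishes $D$ and $D'$. Put $\psi_1=\chi'\overline\chi$ and $\psi_2=\chi'\chi$, so that every cycle has $\psi_1=1$ or $\psi_2=1$. We claim that in each block, one of $\psi_1,\psi_2$ equals $1$ on all cycles.

Suppose that this fails in some block. Choose a cycle $C$ in it with $\psi_1(C)\ne1$, so that $\psi_2(C)=1$, and take an ear decomposition of the block starting with $C$. Let $G_0$ be the last stage at which all cycles have $\psi_2=1$. Let $P$ be the next ear, with ends $u,w$. All cycles formed by $P$ and a path from $w$ to $u$ in $G_0$ have the same value of $\psi_2$, and this value is not $1$.

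Since $G_0$ is $2$-connected, it contains two disjoint, possibly trivial, paths from $\{u,w\}$ to $C$. Joining them by the two arcs of $C$ gives two paths from $w$ to $u$ with different values of $\psi_1$. One of these forms with $P$ a cycle on which $\psi_1\ne1$ and $\psi_2\ne1$. This contradiction proves the claim.

After taking the converse of suitable blocks of $D$, every cycle has the same gain in $D$ and $D'$. Choose a diagonal matrix $S$ with entries in $\cI$ such that $S^{-1}HS$ and $H'$ agree on a spanning forest. They then agree on all edges.
\end{proof}

\begin{theorem}\label{thm:mixed}
Let $K$ be a connected cubic multigraph with $k\ge9$ edges, where $k=o(m^{1/6})$, and let $G$ be a random subdivision of $K$ with $m$ edges. With probability $1-o(1)$, the following are equivalent for every $D\in\cD(G)$ and every mixed core $D'$:
\begin{itemize}
\setlength\itemsep{0pt}
\item[\rm(a)] $D$ and $D'$ are cospectral.
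\item[\rm(b)] Up to isomorphism, $D'$ is obtained from $D$ by taking the converse of some blocks and then making a four-way switching.
\end{itemize}
If $K$ has no bridge, then {\rm(b)} says that $D'$ is isomorphic to a mixed graph switching equivalent to $D$.
\end{theorem}

\begin{proof}
By \eqref{eq:sachs}, (b) implies (a). Assume (a). By Theorem \ref{thm:DS}(b), we may suppose that $D'\in\cD(G)$. If some cycle distinguishes $D$ and $D'$, then by Lemma \ref{lem:isolation} there is a unique shortest one, say $C$, of length $t$. In \eqref{eq:sachs}, every $U\ne C$ with $t$ vertices contributes equally to $\phi(D,x)$ and $\phi(D',x)$, while $U=C$ does not. This contradicts (a). So Lemma \ref{lem:blocks} gives (b). Finally, if $K$ has no bridge, then $G$ is a single block.
\end{proof}

\section{Random graphs determined by their spectrum}

Let $\cC(n,r)$ be the set of connected graphs on $\{1,\dots,n\}$ with $n+r$ edges and minimum degree at least two.

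\begin{corollary}\label{cor:uniform}
Let $\delta>0$ and $3\le r\le n^{1/5-\delta}$. The proportion of graphs in $\cC(n,r)$ that are determined by their spectrum tends to $1$ as $n\to\infty$. If $r=o(n^{1/6})$, the same is true of the proportion for which the equivalence in Theorem \ref{thm:mixed} holds.
\end{corollary}

\begin{proof}
A graph in $\cC(n,r)$ has at most $2r$ branch vertices, and its degrees are at most $2r+2$. Suppose that $G\in\cC(n,r)$ has a vertex $u$ of degree at least $4$. Choose an edge $uw$ such that the component of $u$ in $G-uw$ has at least $3n/4$ vertices. For large $n$, this component contains at least $n/2$ vertices $x$ that have degree $2$ in $G$ and are neither equal nor adjacent to $w$. For each of them, $G-uw+xw\in\cC(n,r)$.

Any graph arises in this way at most $12r^2$ times, since in it $x$ has degree $3$, $w$ is a neighbour of $x$, and $u$ is a branch vertex. So all but a proportion $24r^2/n=o(1)$ of $\cC(n,r)$ have a cubic kernel, with $k=3r$ edges.

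Fix such a kernel, including its vertex labels. Choose the lengths, with sum $m=n+r$, and choose the order in which the remaining labels appear along the paths. Every simple graph with this kernel is produced the same number of times, and a random choice produces a simple graph with probability $1-o(1)$. So Theorems \ref{thm:DS} and \ref{thm:mixed} apply.
\end{proof}

For the binomial random graph we use a theorem of Ding, Kim, Lubetzky and Peres \cite[Theorem~1]{DKLP}. Let $\eps^3N\to\infty$ and $\eps=o(N^{-1/4})$, and consider the following model. Let $Z$ be normal with mean $\frac23\eps^3N$ and variance $\eps^3N$, and take a random cubic multigraph on $2\lfloor Z\rfloor$ vertices. Replace its edges by paths whose lengths are independent and geometric with mean $1/\eps$. Then attach an independent Poisson$(1-\eps)$ Galton--Watson tree to each vertex. The theorem states that every event of probability $o(1)$ in this model has probability $o(1)$ for the largest component of $G(N,(1+\eps)/N)$.

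\begin{corollary}\label{cor:giant}
Let $\delta>0$, and suppose that $\eps^3N\to\infty$ and $\eps\le N^{-4/13-\delta}$. With probability $1-o(1)$, the $2$-core of the largest component of $G(N,(1+\eps)/N)$ is determined by its spectrum. If $\eps=o(N^{-5/16})$, then with probability $1-o(1)$ the equivalence in Theorem \ref{thm:mixed} also holds for it.
\end{corollary}

\begin{proof}
In the model, the $2$-core is the subdivided multigraph. With probability $1-o(1)$, we have $k=(2+o(1))\eps^3N$ and $m=(2+o(1))\eps^2N$. Then $k^5/m=O(\eps^{13}N^4)=O(m^{-13\delta})$ and $k^6/m=O(\eps^{16}N^5)$. Given the multigraph and $m$, the lengths are those of a random subdivision. By Theorems \ref{thm:DS} and \ref{thm:mixed}, the event that the graph is connected and its $2$-core lacks the stated property has probability $o(1)$. Now apply the theorem just quoted.
\end{proof}

Theorem \ref{thm:mixed} compares $D$ only with cores. By Lemma \ref{lem:mates}(a), any other cospectral mate either has a component that is a cycle, or has both a vertex of degree at most one and a $4$-cycle of gain $-1$. We have not been able to exclude such mates, but we expect that they do not occur when $K$ has no bridge.

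\begin{conjecture}
Let $K$ be a connected bridgeless cubic multigraph with $k\ge9$ edges, where $k=o(m^{1/6})$. For almost every subdivision $G$ of $K$ with $m$ edges, every mixed graph based on $G$ is DHS.
\end{conjecture}

\end{document}
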